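\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PL}{P_{\mathrm{L}}}
\newcommand{\PML}{P_{\mathrm{ML}}}

\begin{document}

\title{A universal stabilizer decoder framework\\ with maximum-likelihood guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A neural decoder for a quantum code must be trained on labels that the syndrome does not determine. Ohnishi and Mukai addressed this problem for general stabilizer codes by re-optimizing a decoder against a continuous syndrome function. Their objective does not detect logical errors. Classifying all logical errors is optimal, but requires $4^k$ outputs for $k$ logical qubits.

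We construct a re-optimization loss that is invariant under stabilizers, is strongly convex in the network outputs, and uses only $2\lfloor1/\tau\rfloor$ outputs, for any chosen $\tau\in(0,1/2]$. For every stabilizer code and every Pauli noise model, its minimizer makes a maximum-likelihood decision on each syndrome whose most likely logical class has probability at least $\tau$. Its logical error rate is at most $1/(1-\tau)$ times the optimum. The conditioning of this loss is exponential in $k$. A hashed version gives the same guarantees with $O(\tau^{-1}(1+k/\log(k/\tau)))$ outputs, polynomial conditioning and polynomial-time readout.

We also prove lower bounds. The order $1/\tau$ is optimal for convex losses, and the hashed version attains the optimal trade-off between outputs and precision for recovering the likely classes. Squared-error or cross-entropy training on fixed targets needs $\Omega(\tau^{-2})$ outputs for the same error ratio when $k$ is large, and $4^k-1$ outputs for the same exactness when $\tau<1/2$.

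All results are theorems about the training objective. No experiments are reported.
\end{abstract}

\section{Introduction}
A quantum computer can run a long computation only if its errors are corrected as they occur. Stabilizer codes make this possible by storing $k$ logical qubits in $n$ physical qubits and exposing a syndrome, from which a decoder chooses a recovery \cite{terhal}. Errors that differ by a stabilizer are equivalent, so the errors compatible with one syndrome fall into $4^k$ logical classes. The best possible decoder selects the most probable class. This maximum-likelihood (ML) rule is \#P-hard to compute in general \cite{iyer}, which is one reason for the interest in learned decoders.

The choice of training loss determines what such a decoder converges to. Ohnishi and Mukai \cite{usd} proposed a code-independent procedure that re-optimizes a pretrained network by penalizing a continuous extension of the residual syndrome. They measured accuracy gains of about 0.8\% for a Color code and 0.1\% for the Golay code. A vanishing residual syndrome, however, does not exclude a logical error, and their objective has global minimizers that do no better than guessing the class.

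Other losses do include logical information. Liu and Poulin \cite{liu} and Zenati and Nachmani \cite{saq} penalize each logical parity of the residual error, and Gu et al.\ \cite{gu} predict each logical observable separately. These terms ignore correlations between logical bits, and they can lose a factor of two in logical error rate even at their optimum. Classifying or regressing the whole class avoids this loss \cite{varsamopoulos,davaasuren}, at a cost exponential in $k$. Guang et al.\ \cite{codecoder} recently found large practical gains from scoring classes jointly, and they name the enumeration of classes as a limitation. Autoregressive decoders \cite{qecgpt} avoid enumeration by calling the network once per logical bit. We study decoders that call it once in total.

Learning theory explains the difficulty. A convex loss that always identifies the most likely of $N$ classes needs $N-1$ outputs \cite{ccdim}. About $\log_2N$ outputs suffice when one class has probability above $1/2$ \cite{abstain,nueve}, and Ramaswamy, Tewari and Agarwal \cite{abstain} left confidence thresholds below $1/2$ for future work. The strongest approximate guarantee we know is that of Zhang and Scott \cite{zhang}. In our setting it gives an error ratio of $1+O(\tau)$ with $O(k/\tau^2)$ outputs, and it gives exact decisions when the two leading classes are separated by a gap of order $\tau$.

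We lower the threshold from $1/2$ to an arbitrary $\tau$, remove the gap assumption, and reduce the number of outputs from quadratic to linear in $1/\tau$. One group of outputs learns quantiles of the logical class, which locate every class of probability at least $\tau$. A second group learns the probabilities of the located classes. The targets of the second group thus depend on the first group, and we show that one strongly convex loss trains both. We then prove that fixed targets cannot give these guarantees and that the numbers of outputs are optimal up to constant factors, in the senses made precise in Section~\ref{3.4}.

Several ingredients come from elsewhere. The quantile loss is due to Koenker and Bassett \cite{koenker}, and it is folklore that frequent items occur among quantiles. Estimating one statistic given another is called conditional elicitation \cite{emmer}. Frongillo and Kash \cite{frongillo} build strongly convex losses for a statistic together with its Bayes risk. Hashed labels are used in extreme classification \cite{mach}, and our search through hashed prefixes follows work on group testing \cite{cheraghchi,price}. To our knowledge, the combined loss and its guarantees are new.

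\section{Method}
\label{2}
We first replace the physical error by a label that is invariant under stabilizers. We then define a continuous test of whether an output points at that label, and build the loss from this test. Finally we specify two instances, called the explicit scheme and the hashed scheme.

\subsection{Problem Setting}
\label{2.1}
Fix an $[[n,k]]$ stabilizer code with $k\ge1$ and any distribution of Pauli errors $E\in\mathbb{F}_2^{2n}$. Let $s$ be the syndrome of $E$, and let $E_0(s)$ be a reference recovery with syndrome $s$. A pretrained decoder supplies one: round its output and remove any remaining syndrome by Gaussian elimination. The label
\[
 Y\in\Y=\mathbb{F}_2^{2k},\qquad N=|\Y|=4^k,
\]
lists the commutation bits of $E+E_0(s)$ with a basis of logical operators. Multiplying $E$ by a stabilizer changes neither $s$ nor $Y$. A decoder guesses $\hat y$ and applies $E_0(s)$ followed by a logical operator of class $\hat y$. It succeeds exactly when $\hat y=Y$.

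Write $q_s$ for the distribution of $Y$ given $s$, and put $q^*=\max_yq(y)$. The logical error rate and its minimum are
\[
 \PL=\Ex_s[1-q_s(\hat y)],\qquad \PML=\Ex_s[1-q_s^*].
\]
Our upper bounds hold for every joint distribution of $(s,Y)$. They therefore also cover circuit-level noise, where $s$ is the detector record.

A \emph{scheme} consists of an output set $Z\subseteq\mathbb{R}^d$, a loss $\ell(z,y)$, and a readout $z\mapsto\hat y$. Throughout, $d$ is the number of outputs and not the code distance. For a distribution $q$ on $\Y$ and a network $F:s\mapsto z$, define the excess losses
\begin{equation}
 \Delta_q(z)=\Ex_{Y\sim q}\,\ell(z,Y)-\inf_{z'\in Z}\Ex_{Y\sim q}\,\ell(z',Y),
 \qquad \Delta=\Ex_s\,\Delta_{q_s}(F(s)).
\end{equation}
The quantity $\Delta$ collects all effects of limited capacity, data and optimization.

The \emph{worst-case ratio} of a scheme is the least $\lambda$ such that $\limsup\PL\le\lambda\PML$ for every noise model and every sequence of maps $F$ with $\Delta\to0$. A scheme is \emph{$\tau$-exact} if, whenever $q^*\ge\tau$, every $z$ with sufficiently small $\Delta_q(z)$ is read out as a most likely class.

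Our readouts compute estimates $\hat q(y)\in[0,1]$ from $z$ and return a maximizer $\hat y$ of $\hat q$. Such a scheme is \emph{$(\tau,C)$-accurate} if, for all $q$ and $z$, with $\eta=C\sqrt{\Delta_q(z)}$,
\begin{equation}
\label{eq:acc}
 \hat q(y)\le q(y)+\eta\quad\text{for all }y,
 \qquad
 \hat q(y)\ge q(y)-\eta\quad\text{whenever }q(y)\ge\tau .
\end{equation}

\subsection{Continuous Extension of Logical Classes for Arbitrary Stabilizer Codes}
\label{2.2}
Fix $\tau\in(0,1/2]$ and an integer $m$ such that
\[
 \delta=\frac12\Bigl(\tau-\frac1{m+1}\Bigr)>0 .
\]
Take maps $h_1,\dots,h_T:\Y\to\{1,\dots,Q\}$, and put $a_j(y)=6h_j(y)$, $R=6(Q+1)$ and $J=Tm$. The network output is
\[
 z=(x,v)\in Z=[0,R]^J\times[0,1]^D ,
\]
where $x$ has coordinates $x_{ji}$ for $1\le j\le T$ and $1\le i\le m$.

We start from the cosine profile of \cite{usd}, clipped to a single step. Let $\sigma(u)=(1-\cos\pi u)/2$ on $[0,1]$, with $\sigma=0$ to the left and $\sigma=1$ to the right. Define
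\begin{equation}
 \rho_i(u)=\int_0^u\Bigl(\sigma(u')-\frac{i}{m+1}\Bigr)du',
 \qquad
 B_{ji}(x,y)=\sigma\bigl(3-|x_{ji}-a_j(y)|\bigr).
\end{equation}
The function $\rho_i$ is a smoothed quantile loss, and it is convex because $\sigma$ is nondecreasing. The bump $B_{ji}$ equals $1$ when $|x_{ji}-a_j(y)|\le2$, and is positive exactly when $|x_{ji}-a_j(y)|<3$. For given $x_{ji}$, it is therefore positive for at most one value of $h_j(y)$.

A target $\Theta(x,y)\in[0,1]^D$ is \emph{admissible} if, for fixed $y$, each of its coordinates is a function of the $J$ bumps that is affine in each bump and maps $[0,1]^J$ into $[0,1]$. For an admissible target, the loss is
\begin{equation}
\label{eq:loss}
 \ell(z,y)=\sum_{j,i}\rho_i\bigl(x_{ji}-a_j(y)\bigr)+\gamma\,g(z,y),
\end{equation}
where
\begin{equation}
 g(z,y)=\tfrac12\|v-\Theta(x,y)\|^2+4JD\|x\|^2,
 \qquad \gamma=\frac{\delta}{10JDR}.
\end{equation}
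Unmarked norms are Euclidean. The term $4JD\|x\|^2$ offsets the curvature of the moving target. The weight $\gamma$ is small enough that $g$ cannot push a quantile off a likely class.

\subsection{Re-optimization and Readout of the Decoder}
\label{2.3}
To re-optimize a decoder, freeze a copy of it to define $E_0$, give the network an output layer with values in $Z$, and minimize the average of $\ell(F(s),Y)$. The loss is available in closed form, so no auxiliary network has to approximate it. Table~\ref{tab:settings} lists the parameters of the two schemes.

\begin{table}[htbp]
\centering
\begin{tabular}{@{} c|c|c @{}}
Parameters & Explicit & Hashed \\
\hline
Quantiles per map, $m$ & $\lfloor1/\tau\rfloor$ & $\lceil2/\tau\rceil$ \\
Block length, $b$ & -- & any integer with $2^b\ge4km$ \\
Number of blocks, $t$ & -- & $\lceil2k/b\rceil$ \\
List bound, $L$ & -- & $2m+2$ \\
Number of maps, $T$ & $1$ & $2t$ \\
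Range, $Q$ & $4^k$ & $2^{4b}$ \\
Probability outputs, $D$ & $m$ & $L(t+1)$ \\
All outputs, $d=J+D$ & $2m$ & at most $7mt$ \\
\end{tabular}
\caption{Settings of the two re-optimization schemes.}
\label{tab:settings}
\end{table}

In the \emph{explicit scheme}, $h_1(y)$ is one plus the integer with binary digits $y$. The target and the readout are
\begin{equation}
 \Theta_i(x,y)=B_{1i}(x,y),\qquad
 \hat q(y)=\max\{v_i:B_{1i}(x,y)>0\},
\end{equation}
where an empty maximum is $0$. The candidate classes are found by rounding each $x_{1i}/6$.

In the \emph{hashed scheme}, pad $y$ with zeros and cut it into $t$ blocks of $b$ bits. For $j\le t$, the map $h_j$ is a hash of the first $j$ blocks. For $j>t$, it is a hash of all of $y$. Further hashes $\theta_1,\dots,\theta_D$ of $y$ take values in $\{1/Q,2/Q,\dots,1\}$ and form a vector $\theta(y)$.

These $T+D$ functions are drawn independently, once, and each is uniform and $Lt$-wise independent. For example, one can evaluate a random polynomial of degree less than $Lt$ over the field with $2^{(t+4)b}$ elements and keep $4b$ bits. The target is
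\begin{equation}
 \Theta(x,y)=w(x,y)\,\theta(y),\qquad
 w(x,y)=\prod_{j=1}^T\Bigl(1-\prod_{i=1}^m\bigl(1-B_{ji}(x,y)\bigr)\Bigr).
\end{equation}
It is admissible because each bump occurs once. The readout lists $S(x)=\{y:w(x,y)>0\}$ and solves the linear program
\begin{equation}
\label{eq:lp}
 \min_{c}\Bigl\|v-\sum_{y\in S(x)}c_y\theta(y)\Bigr\|_\infty .
\end{equation}
On $S(x)$ it sets $\hat q(y)$ to $c_y$ clipped to $[0,1]$, and elsewhere it sets $\hat q(y)=0$.

\section{Results and discussion}
\label{3}
\subsection{Convexity and Approximation Accuracy}
\label{3.1}
The first two lemmas hold for arbitrary maps $h_j$ and any admissible target.

\begin{lemma}
\label{lem:convex}
For every $y$, the loss $\ell(\cdot,y)$ is continuously differentiable and $(\gamma/2)$-strongly convex on $Z$.
\end{lemma}

\begin{proof}
Each bump is continuously differentiable and piecewise smooth, with $|B'|\le\pi/2$ and $|B''|\le\pi^2/2$. Regard a coordinate $\Theta_l$ as a function of the bumps. Its first partial derivatives are differences of two values in $[0,1]$, so they are at most $1$ in absolute value. Its mixed second partials are at most $2$ in absolute value, and its pure second partials vanish. Along a line with direction $(\xi,\zeta)$, the chain rule gives, except at finitely many points,
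\begin{equation}
\label{eq:der}
 |\Theta_l'|\le\frac\pi2\|\xi\|_1,\qquad
 |\Theta_l''|\le\frac{\pi^2}2\sum_p\xi_p^2+2\cdot\frac{\pi^2}4\sum_{p\ne p'}|\xi_p\xi_{p'}|
 =\frac{\pi^2}2\|\xi\|_1^2 .
\end{equation}
We have $\|\xi\|_1^2\le J\|\xi\|^2$, $|v_l-\Theta_l|\le1$ and $\|\zeta-\Theta'\|^2\ge\frac12\|\zeta\|^2-\|\Theta'\|^2$. Hence
\begin{align*}
 g''&=\|\zeta-\Theta'\|^2-\langle v-\Theta,\Theta''\rangle+8JD\|\xi\|^2\\
 &\ge\tfrac12\|\zeta\|^2+\bigl(8-\tfrac{3\pi^2}4\bigr)JD\|\xi\|^2
 \ge\tfrac12\bigl(\|\zeta\|^2+\|\xi\|^2\bigr).
\end{align*}
Since $g'$ is continuous, $g$ is $\frac12$-strongly convex. The other terms of \eqref{eq:loss} are convex and continuously differentiable.
\end{proof}

\begin{lemma}
\label{lem:locate}
Let $z^*=(x^*,v^*)$ minimize $\Ex_{Y\sim q}\,\ell(\cdot,Y)$. Let $z=(x,v)\in Z$ and $r=\|z-z^*\|$. Then:
\begin{enumerate}
\item[(a)] $r\le2\sqrt{\Delta_q(z)/\gamma}$.
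\item[(b)] If $r\le1$ and $q(y)\ge\tau$, then for every $j$ there is an $i$ with $B_{ji}(x,y)=1$.
\item[(c)] $\|v-\Ex_{Y\sim q}\,\Theta(x,Y)\|_\infty\le3\sqrt J\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Strong convexity gives $\Delta_q(z)\ge\gamma r^2/4$.

(b) Put $a=a_j(y)$, $p_-=\Pr[a_j(Y)<a]$ and $p_+=\Pr[a_j(Y)\le a]$. Since $p_+-p_-\ge\tau$, the interval $[p_-+\delta,\,p_+-\delta]\subset(0,1)$ has length at least $1/(m+1)$. It therefore contains $i/(m+1)$ for some $1\le i\le m$. The partial derivative of the expected loss in $x_{ji}$ is
\[
 \Ex\,\sigma\bigl(x_{ji}-a_j(Y)\bigr)-\frac i{m+1}+\gamma\,\Ex\frac{\partial g}{\partial x_{ji}} .
\]
By \eqref{eq:der}, the last term has absolute value at most $\gamma(\pi D/2+8JDR)<\delta$.

If $x_{ji}\le a$, the first term is at most $p_-$, so the derivative is negative. If $x_{ji}\ge a+1$, the first term is at least $p_+$, so the derivative is positive. Because $6\le a\le R-6$, in either case the expected loss can be decreased within $Z$. Thus $a<x^*_{ji}<a+1$. When $r\le1$ this gives $|x_{ji}-a|\le2$, and so $B_{ji}(x,y)=1$.

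(c) Minimizing over $v$ at $x=x^*$ gives $v^*=\Ex\,\Theta(x^*,Y)\in[0,1]^D$. By \eqref{eq:der}, the left side of (c) is at most $\|v-v^*\|_\infty+\frac\pi2\|x-x^*\|_1\le3\sqrt J\,r$.
\end{proof}

Next we convert accuracy of the estimated probabilities into decoding performance.

\begin{proposition}
\label{prop:rate}
A $(\tau,C)$-accurate scheme has the following properties for every noise model and every network.
\begin{enumerate}
\item[(a)] If $q^*\ge\tau$, then $q^*-q(\hat y)\le2C\sqrt{\Delta_q(z)}$. In particular, the scheme is $\tau$-exact.
\item[(b)] The logical error rate satisfies
\begin{equation}
\label{eq:main}
 \PL\le\frac{\PML}{1-\tau}+\frac{4C^2}{\tau}\,\Delta .
\end{equation}
\item[(c)] Suppose that a logical error costs $1$ and discarding a shot costs $\alpha\le1-\tau$. The rule that discards when $\hat q(\hat y)<1-\alpha$ has expected cost within $2C\sqrt\Delta$ of the optimum.
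\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a most likely class $y^*$, \eqref{eq:acc} gives
\[
 q(\hat y)\ge\hat q(\hat y)-\eta\ge\hat q(y^*)-\eta\ge q^*-2\eta .
\]
Exactness follows because $\Y$ is finite.

(b) Put $e=q^*-q(\hat y)$ and $\varepsilon=\tau/(1-\tau)$. We claim that $e\le\varepsilon(1-q^*)+4\eta^2/\tau$. This is clear if $e=0$. If $q^*<\tau$, it follows from $e\le q^*\le\varepsilon(1-q^*)$.

Otherwise $e\le2\eta$ and $\hat y\ne y^*$. Then $q(\hat y)\le1-q^*$, which means $1\le2(1-q^*)+e$. Using $4\eta\le\varepsilon+4\eta^2/\varepsilon$, we obtain
\[
 e\le2e(1-q^*)+e^2\le4\eta(1-q^*)+4\eta^2\le\varepsilon(1-q^*)+4\eta^2(1+1/\varepsilon).
\]
Since $1+1/\varepsilon=1/\tau$, the claim holds. Averaging it over syndromes gives \eqref{eq:main}.

(c) Treat discarding as an extra option $\bot$ with $q(\bot)=\hat q(\bot)=1-\alpha\ge\tau$. Each option $o$ then costs $1-q(o)$, and the best option has $q(o)\ge\tau$. The inequalities in (a) bound the excess cost by $2\eta$ on every syndrome. Jensen's inequality completes the proof.
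\end{proof}

\subsection{Effect of Re-optimization in the Explicit Scheme}
\label{3.2}

\begin{theorem}
\label{thm:explicit}
For every $k\ge1$ and $\tau\in(0,1/2]$, the explicit scheme has a strongly convex loss and $2\lfloor1/\tau\rfloor$ outputs. It is $(\tau,C)$-accurate with
\[
 C^2=2160\,m^3(4^k+1)/\delta .
\]
Hence, for every $[[n,k]]$ stabilizer code, it is $\tau$-exact, satisfies \eqref{eq:main}, and has worst-case ratio at most $1/(1-\tau)$.
\end{theorem}

\begin{proof}
Here $J=D=m$ and $R=6(4^k+1)$, so $C^2=36m/\gamma$. Lemma~\ref{lem:locate}(a) gives $\eta\ge3\sqrt m\,r$. If $r>1$, then $\eta>1$ and \eqref{eq:acc} is trivial. Assume $r\le1$.

Since $h_1$ is injective, $B_{1i}(x,y)>0$ implies $\Ex\,\Theta_i(x,Y)=B_{1i}(x,y)q(y)$. For every such pair $(i,y)$, Lemma~\ref{lem:locate}(c) gives
\[
 |v_i-B_{1i}(x,y)q(y)|\le\eta .
\]
This proves $\hat q(y)\le q(y)+\eta$. If $q(y)\ge\tau$, Lemma~\ref{lem:locate}(b) supplies an $i$ with $B_{1i}(x,y)=1$, and then $\hat q(y)\ge v_i\ge q(y)-\eta$. The other claims follow from Lemma~\ref{lem:convex} and Proposition~\ref{prop:rate}.
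\end{proof}

The Color and Golay codes of \cite{usd} have $k=1$, so $q_s^*\ge1/4$ for every syndrome. With $\tau=1/4$, the minimizer of our loss is the ML decoder at every physical error rate. It thus attains the largest gain available to any re-optimization. A four-class softmax shares this property, and our advantage over it appears as $k$ grows.

For example, take the $[[144,12,12]]$ code \cite{bravyi} and $\tau=0.08$. The explicit scheme has 24 outputs, the same number as a network with one output per logical bit. The worst-case ratio falls from $2$ to less than $1.09$, and the confidence required for an ML decision falls from above $0.5$ to $0.08$. A softmax for this code has $4^{12}=16{,}777{,}216$ outputs.

The explicit scheme uses only an enumeration of the labels, so it applies to any finite classification problem. Taking $\tau=1-\alpha$ in Proposition~\ref{prop:rate}(c) gives a consistent convex loss for classification with any rejection cost $\alpha\in(1/2,1)$. It has $2\lfloor1/(1-\alpha)\rfloor$ outputs, whatever the number of classes. This is the range left open in \cite{abstain}, although our excess-risk bound has a square root where theirs, for $\alpha\le1/2$, is linear.

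\subsection{Effect of Re-optimization in the Hashed Scheme}
\label{3.3}
The constant in Theorem~\ref{thm:explicit} is exponential in $k$, because a single output must resolve $4^k$ values. Hashing removes this dependence.

Given sets $A_1,\dots,A_T\subseteq\{1,\dots,Q\}$, say that a prefix of $j\le t$ blocks \emph{survives} if its hash under $h_{j'}$ lies in $A_{j'}$ for every $j'\le j$.

\begin{lemma}
\label{lem:hash}
With probability at least $1-3\cdot2^{-8k}$, the following hold simultaneously for all choices of sets with $|A_j|\le m$.
\begin{enumerate}
\item[(a)] Fewer than $Lt$ nonempty prefixes survive.
\item[(b)] Fewer than $L$ classes $y$ satisfy $h_j(y)\in A_j$ for all $j>t$.
\item[(c)] Every real vector $(c_y)$ with at most $L$ nonzero entries satisfies
\[
 \|c\|_\infty\le\kappa\Bigl\|\sum_yc_y\theta(y)\Bigr\|_\infty,\qquad\kappa=2LQ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
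We show that each part fails with probability at most $Q^{-t}\le2^{-8k}$. Note that $4m2^b\le Q^{1/2}$ and $N\le2^{bt}=Q^{t/4}$. In (a) and (b) we may enlarge the sets to size $m$, which leaves at most $Q^{mt}$ choices for the $t$ relevant sets.

(a) Surviving prefixes form a rooted subtree of the $2^b$-ary tree. If (a) fails, some rooted subtree with exactly $Lt$ nonroot nodes survives. There are at most $(4\cdot2^b)^{Lt}$ such subtrees, since there are at most $4^{Lt}$ ordered shapes and $2^b$ labels per edge. For a fixed subtree and fixed sets, the hashes of its nodes are independent. The failure probability is therefore at most
\[
 Q^{mt}\bigl(4\cdot2^bm/Q\bigr)^{Lt}\le Q^{mt-Lt/2}=Q^{-t}.
\]

(b) A union bound over sets of $L$ classes gives
\[
 Q^{mt}N^L(m/Q)^{Lt}\le Q^{mt}\bigl(2^bm/Q\bigr)^{Lt}\le Q^{-t}.
\]

(c) Fix a class $y$ and at most $L-1$ other classes. Condition on the $\theta$-vectors of the other classes, and let $V$ be their span, of dimension $p\le L-1$. In a $D\times p$ basis matrix of $V$, choose a set $I$ of $p$ rows whose determinant is largest in absolute value. By Cramer's rule, there are coefficients $|\lambda_{li}|\le1$ such that every $u\in V$ satisfies $u_l=\sum_{i\in I}\lambda_{li}u_i$.

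If the $\ell_\infty$ distance from $\theta(y)$ to $V$ is less than $1/\kappa$, then
\[
 \Bigl|\theta_l(y)-\sum_{i\in I}\lambda_{li}\theta_i(y)\Bigr|<\frac{p+1}\kappa\le\frac1{2Q}
 \qquad(l\notin I).
\]
Given the coordinates in $I$, each other coordinate has at most one permitted value. This event therefore has probability at most $Q^{-(D-p)}\le Q^{-Lt}$. There are at most $N^L\le Q^{Lt/4}$ choices of classes, so except with probability $Q^{-t}$ all these distances are at least $1/\kappa$. Applying this to a class that maximizes $|c_y|$ proves (c).
\end{proof}

To measure precision, rescale the output box to $[0,1]^d$ and let $G$ be a Lipschitz constant of the loss in the maximum norm. We call $\Lambda=GC^2$ the \emph{condition number}. It does not change when the loss is multiplied by a constant. An error of at most $u$ in each rescaled optimal output gives $\eta\le\sqrt{\Lambda u}$.

\begin{theorem}
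\label{thm:hashed}
Fix hashes for which Lemma~\ref{lem:hash} holds. The hashed scheme has a strongly convex loss and
\[
 d\le7\lceil2/\tau\rceil\lceil2k/b\rceil
\]
outputs. It is $(\tau,C)$-accurate with $C,\Lambda\le2^{O(b)}$, and its readout takes time $2^b\operatorname{poly}(k,b,1/\tau)$ on outputs given to $O(b)$ bits. The same hashes serve all codes with $k$ logical qubits and all noise models.

In particular, $b=\lceil\log_2(4km)\rceil$ gives a $\tau$-exact scheme that satisfies \eqref{eq:main} with
\[
 d=O\Bigl(\frac1\tau\Bigl(1+\frac{k}{\log(k/\tau)}\Bigr)\Bigr),
\]
and with $C$, $\Lambda$ and the readout time all polynomial in $k/\tau$.
\end{theorem}

\begin{proof}
Since $m\ge4$, we have $d=2tm+(2m+2)(t+1)\le7mt$.

Given $x$, let $A_j$ be the set of $u\in\{1,\dots,Q\}$ with $|x_{ji}-6u|<3$ for some $i$. Then $|A_j|\le m$, and $y\in S(x)$ exactly when $h_j(y)\in A_j$ for all $j$. Lemma~\ref{lem:hash}(b) gives $|S(x)|<L$. To list $S(x)$, extend surviving prefixes one block at a time, and then check the padding and the last $t$ hashes. By Lemma~\ref{lem:hash}(a), at most $Lt\,2^b$ extensions are tested. The program \eqref{eq:lp} has polynomial size, which proves the running time.

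Put $C=12\kappa\sqrt{J/\gamma}$, so that $\eta\ge6\kappa\sqrt J\,r$ by Lemma~\ref{lem:locate}(a). As before, we may assume $r\le1$. The coefficients $c^\circ_y=w(x,y)q(y)$ are supported on $S(x)$ and satisfy
\[
 \sum_yc_y^\circ\theta(y)=\Ex\,\Theta(x,Y).
\]
By Lemma~\ref{lem:locate}(c), their residual in \eqref{eq:lp} is at most $3\sqrt J\,r$. The residual of the optimizer $c$ is no larger. Lemma~\ref{lem:hash}(c) then gives
\[
 \|c-c^\circ\|_\infty\le6\kappa\sqrt J\,r\le\eta .
\]
Clipping cannot increase this error, because $c^\circ_y\in[0,1]$. We always have $c_y^\circ\le q(y)$. If $q(y)\ge\tau$, Lemma~\ref{lem:locate}(b) gives $w(x,y)=1$, so $c_y^\circ=q(y)$. This proves \eqref{eq:acc}.

Finally, $|\partial\ell/\partial x_{ji}|\le1+\delta$ and $|\partial\ell/\partial v_l|\le\gamma$, so we may take $G=2JR$. Since $\delta\ge\tau/4$, each of $m$, $t$ and $1/\delta$ is at most $2^b$. Hence $J$, $D$, $R$, $\kappa$ and $1/\gamma$ are all $2^{O(b)}$, and so are $C$ and $\Lambda$.
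\end{proof}

\subsection{Comparison and Discussion Across Training Objectives}
\label{3.4}
Table~\ref{tab:compare} compares the guarantees. In the lower bounds below, we use the fact that any distribution $q$ arises on any code: fix a syndrome $s$ and apply $E_0(s)$ times a logical operator drawn from $q$.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{@{} c|c|c|c @{}}
Objective & Outputs & Worst-case ratio & ML decision if \\
\hline
Residual syndrome \cite{usd} & $2n$ & unbounded & no guarantee \\
Separate logical bits \cite{gu} & $2k$ & $2$ & $q^*>1/2$ \\
Label embedding \cite{zhang} & $O(k/\tau^2)$ & $1+O(\tau)$ & top-two gap $>\tau$ \\
Full softmax \cite{varsamopoulos} & $4^k$ & $1$ & always \\
Theorem~\ref{thm:explicit} & $2\lfloor1/\tau\rfloor$ & $\le1/(1-\tau)$ & $q^*\ge\tau$ \\
Theorem~\ref{thm:hashed} & $O(\tau^{-1}(1+k/b))$ & $\le1/(1-\tau)$ & $q^*\ge\tau$ \\
\end{tabular}
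\caption{Guarantees of single-pass decoders as the excess loss tends to zero.}
\label{tab:compare}
\end{table}

Consider first the objective of \cite{usd}, with its syndrome function evaluated exactly. Every binary recovery with the observed syndrome has zero loss. A decoder that always chooses a least likely class is therefore a global minimizer, and it has $\PL\ge1-4^{-k}$ under any noise. This is compatible with the gains measured in \cite{usd}, which came from small steps away from a pretrained decoder.

For separate logical bits, rounding the marginals returns the most likely class if $q^*>1/2$. Otherwise the failure probability is at most $1\le2(1-q^*)$. The factor $2$ cannot be improved by a different readout. The uniform distributions on $\{00,11\}$ and on $\{01,10\}$, with all other bits zero, have equal marginals and disjoint supports.

More generally, say that a loss has \emph{$d$ fixed targets} if
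\begin{equation}
 \ell(z,y)=\ell_0(z)+\langle\ell_1(z),\varphi(y)\rangle+\ell_2(y),
 \qquad\varphi(y)\in\mathbb{R}^d .
\end{equation}
This includes squared error and cross-entropy on any encoding of the class. At a fixed syndrome, it also includes the logical parity penalties of \cite{liu,saq}, the regression of \cite{davaasuren}, and the joint loss of \cite{codecoder}.

\begin{theorem}
\label{thm:lower}
The following hold for every $[[n,k]]$ stabilizer code and every deterministic readout.
\begin{enumerate}
\item[(a)] If the loss is convex and Lipschitz on a compact convex set $Z\subset\mathbb{R}^d$, then the worst-case ratio is at least $1+\dfrac{N-d-2}{Nd+1}$.
\item[(b)] If a scheme with $d$ fixed targets is $\tau$-exact for some $\tau<1/2$, then $d\ge N-1$.
\item[(c)] If a scheme has $d$ fixed targets and $2(d+1)\le N$, then its worst-case ratio is at least $1+\dfrac1{6\sqrt{d+1}}$.
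\item[(d)] Let $H=\lfloor1/\tau\rfloor\le N$. A $(\tau,C)$-accurate scheme on $[0,1]^d$ with condition number $\Lambda$ satisfies $\lceil4\Lambda H^2\rceil^d\ge\binom NH$.
\end{enumerate}
\end{theorem}

Part (a) adapts the subgradient method of \cite{ccdim}. Part (c) uses a kernel argument of the kind familiar from deterministic sketching \cite{nelson}.

\begin{proof}
(a) Extend each $\ell(\cdot,y)$ to a convex function on $\mathbb{R}^d$. Let $z$ minimize the expected loss on $Z$ for the uniform distribution, and let $y_0$ be its readout. There are subgradients $g_y$ at $z$ whose mean $\bar g$ satisfies $\langle\bar g,z'-z\rangle\ge0$ for all $z'\in Z$. Thus $z$ is also a minimizer for every $q$ with $\sum_yq(y)g_y=\bar g$.

By Carath\'eodory's theorem, the mean of the $g_y$ with $y\ne y_0$ is a convex combination of at most $d+1$ of them. So there is such a $q$ with $q(y_0)=1/N$ and with the remaining mass on at most $d+1$ classes. For this $q$,
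\[
 \PL=1-\frac1N,\qquad 0<\PML\le1-\frac{1-1/N}{d+1}.
\]
The quotient is at least $(N-1)(d+1)/(Nd+1)$, which is the stated bound.

For (b) and (c), call $c\in\mathbb{R}^{\Y}$ \emph{invisible} if $\sum_yc(y)=0$ and $\sum_yc(y)\varphi(y)=0$. Two distributions with invisible difference have the same function $\Delta_q$. They therefore share a minimizing sequence, and along a subsequence the readout is a single class.

(b) If $d\le N-2$, there is a nonzero invisible $c$. Choose $y_1,y_2$ with $c(y_1)>c(y_2)$, and choose $\mu$ with $\max\{\tau,1/3\}<\mu<1/2$. Let $q_0$ give mass $\mu$ to each of $y_1,y_2$ and spread the rest evenly over the other classes. For small $u>0$, the distributions $q_0+uc$ and $q_0-uc$ have unique most likely classes $y_1$ and $y_2$ respectively, each of mass above $\tau$. No single class is correct for both.

(c) The invisible vectors supported on a fixed set of $2(d+1)$ classes form a space of dimension at least $d+1$. Its orthogonal projector $\Pi$ has trace at least $d+1$, so $\Pi_{y_1y_1}\ge1/2$ for some $y_1$. The column $c'$ of $\Pi$ at $y_1$ satisfies
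\[
 c'(y_1)=\|c'\|^2\ge\tfrac12,\qquad\|c'\|_1\le\sqrt{2(d+1)}\,\|c'\| .
\]
Hence $c=c'/\|c'\|_1$ has $c(y_1)\ge1/(2\sqrt{d+1})$. Its entries sum to zero, so all of them have absolute value at most $1/2$, and some $y_2$ has $c(y_2)<0$.

Put $\nu(y_1)=\nu(y_2)=1$ and $\nu(y)=|c(y)|$ otherwise. Then $\|\nu\|_1\le3$, and $q_\pm=(\nu\pm c)/\|\nu\|_1$ are distributions with invisible difference. Under $q_-$, the decision $y_1$ is worse than $y_2$ by at least $c(y_1)/3$. Under $q_+$, every $y\ne y_1$ is worse than $y_1$ by at least $c(y_1)/3$, because $\nu(y)+c(y)\le1$. Since $0<\PML\le1$ in both cases, the bound follows.

(d) Divide $[0,1]^d$ into $U^d$ equal cubes, with $U=\lceil4\Lambda H^2\rceil$. Let $q$ be uniform on a set $A$ of $H$ classes, each of which then has mass at least $\tau$. At the center of a cube containing a minimizer,
\[
 \eta^2\le\frac{\Lambda}{2U}<\frac1{4H^2}.
\]
By \eqref{eq:acc}, this center determines $A$ as $\{y:\hat q(y)>1/(2H)\}$. Different sets therefore need different cubes.
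\end{proof}

Fix an even $d\ge4$ and let $k$ grow. By part (a), and by Theorem~\ref{thm:explicit} with $\tau$ decreasing to $1/(d/2+1)$, the infimum of the worst-case ratio over convex Lipschitz schemes lies between
\[
 1+\frac1d-o(1)\qquad\text{and}\qquad1+\frac2d .
\]
By parts (b) and (c), fixed targets need quadratically more outputs to reach the same ratio, and $4^k-1$ outputs to reach the same exactness.

The hashed scheme is also optimal in order. Suppose $1/\tau\le2^k$, let $b$ be as in Table~\ref{tab:settings}, and consider a convex $(\tau,C)$-accurate scheme with $\Lambda\le2^{O(b)}$. Its worst-case ratio is at most $1+2\tau$. Part (a) then gives $d+2>N/2$ or $2\tau\ge1/(2d+1)$, and in both cases $d=\Omega(1/\tau)$. Since $\binom NH\ge(N/H)^H\ge2^{kH}$, part (d) gives $d=\Omega(k/(\tau b))$. Together these match the bound $O(\tau^{-1}(1+k/b))$ of Theorem~\ref{thm:hashed}.

Part (d) uses the requirement that all likely classes be recovered. We do not know whether the factor $k/b$ must multiply $1/\tau$ when only the final decision is required. The lower bounds are also worst-case statements, and a particular noise model may be easier.

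\section{Conclusions}
\label{4}
We gave a re-optimization objective for neural decoders that accounts for degeneracy exactly and has a guarantee for every stabilizer code and Pauli noise model. Its minimizer makes an ML decision whenever the most likely class has probability at least $\tau$, and its logical error rate is within a factor $1/(1-\tau)$ of the optimum. It needs $2\lfloor1/\tau\rfloor$ outputs, or $O(\tau^{-1}(1+k/\log(k/\tau)))$ outputs with polynomial conditioning. The improvement comes from letting some targets depend on other outputs, and Theorem~\ref{thm:lower} shows that fixed targets cannot reproduce it.

These theorems bound the logical error rate in terms of the excess loss $\Delta$. They do not show that a network of a given size reaches a small $\Delta$, and convexity in the outputs does not imply convexity in the weights of a deep network. The constant $C$ is exponential in $k$ for the explicit scheme and is a polynomial of high degree for the hashed scheme. Reducing it, and measuring how the loss trains on concrete codes, remain open.

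\end{document}
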